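# First-layer biases suffice: guarantees for active and transfer learning with partially Bayesian neural networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Active learning needs trustworthy uncertainties, and sampling every weight of a neural network is an expensive way to obtain them. Allec and Ziatdinov observed that sampling only the first hidden layer and the output layer works about as well. We prove a stronger statement for wide networks pre-trained near their initialization: the biases of the first hidden layer suffice. With every other parameter frozen, the posterior variance stays within a constant factor of that of the fully Bayesian network, at every input and after every sequence of measurements. The constant does not depend on the number of descriptors, the amount of data, the noise level or the prior width, and the network is not linearized. In the wide limit, one rescaling of the output removes all overconfidence relative to the full model. For tanh, SiLU and softplus networks we also determine which layers give such a guarantee. A layer does so exactly when it lies at or before the layer most sensitive to the input. At standard weight scales, only the first layer qualifies.

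## 1 Introduction

In active learning (AL), a surrogate model chooses each new measurement, often by looking for the input about which it is least certain [1]. A surrogate that understates its uncertainty in some region may never ask for data there. Gaussian processes (GPs) give closed-form uncertainties [2]. Bayesian neural networks (BNNs) are more flexible [3], but their posterior over all weights has to be sampled again after each measurement.

Partially Bayesian neural networks (PBNNs) sample some parameters and freeze the rest at pre-trained values. On molecular and materials benchmarks, Allec and Ziatdinov [4] found that a PBNN with probabilistic first hidden and output layers tracks the full BNN during AL, while later hidden layers do worse. Lei et al. [5] had also advocated a Bayesian first layer. Experiments leave open how large the gap can become, whether fewer parameters would do, and when the first layer is needed.

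Existing theory does not answer these questions. Sharma et al. [6] showed that a few stochastic biases make a network a universal approximator of conditional distributions. Linhard and Filippone [7] gave a certificate for this property in terms of first-layer biases, and describe the choice of stochastic parameters as open. Both results concern what a network can represent. For linearized networks, Raha et al. [8] proved that every subnetwork underestimates an idealized predictive variance, and gave optimal subsets under structural assumptions. Wilson et al. [9] found little difference between last-layer and full linearization in a random-matrix regime, whereas Calvo-Ordoñez et al. [10] enrich the last layer to recover missing uncertainty.

The closest mathematical precedents concern the neural tangent kernel. For two-layer ReLU networks, its first-layer term dominates at high frequencies [11], and in fixed dimension depth does not change the ReLU decay rate [12]. Dandi and Jacot [13] traced a high-frequency bias to early layers, and identified compositions of power series as the obstacle to a multilayer analysis.

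In this work, we compare the nonlinear posteriors of a PBNN and the full BNN at any fixed depth. For width $m$ and $d$ descriptors, Theorem 1 gives a two-sided bound with $m$ sampled parameters, against $m(d+2)+1$ in the best configuration of [4]. Theorem 2 classifies the layers that admit such a bound. Theorem 3 converts the bound into guarantees on error, coverage and sample efficiency. To our knowledge, these are the first bounds of this kind that hold uniformly over measurement sequences and input dimensions. Our main tool is the branching-process description of deep kernels by Liang and Tran-Bach [14], which builds on [15]. We extend it to record which parameters are sampled.

## 2 Methods

### 2.1 Bayesian neural networks

Inputs are unit vectors in $\mathbb R^d$. Bounded descriptors can be brought to this form by rescaling and appending one coordinate. Layers $0,\dots,L-1$ are hidden and have width $m$, and layer $L\ge1$ is the scalar output:

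$$u_0=\alpha_0W_0x+\beta_0b_0,\qquad u_\ell=\frac{\alpha_\ell}{\sqrt m}W_\ell\,\phi(u_{\ell-1})+\beta_\ell b_\ell,\qquad g(x;\theta)=u_L .$$

The scales satisfy $\alpha_\ell>0$, $\beta_\ell\ge0$ and $\beta_0>0$. A *block* is a matrix $W_\ell$, or a bias $b_\ell$ with $\beta_\ell>0$. The initialization $\theta_{\rm init}$ is standard Gaussian.

Let $\xi\sim\mathcal N(0,1)$, and let $\mathrm{He}_j$ be the probabilists' Hermite polynomials. The numbers

$$p_j(s)=\frac{\big(\mathbb E[\phi(s\xi)\mathrm{He}_j(\xi)]\big)^2}{j!\;\mathbb E\phi(s\xi)^2},\qquad j\ge0,$$

form a probability distribution. We assume the following throughout.

**Assumption.** The activation $\phi$ is Lipschitz, and $\phi'$ is continuous outside a finite set. There is $\lambda\ge0$ such that, for each $s>0$,

$$p_j(s)=\exp\big(-(\lambda/s+o(1))\sqrt j\big)$$

as $j\to\infty$ through one parity, while $p_j(s)=0$ for large $j$ of the other parity.

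Appendix 2 verifies this for tanh ($\lambda=\pi$), SiLU and softplus ($\lambda=2\pi$), and ReLU ($\lambda=0$).

#### 2.1.1 Partially Bayesian neural networks

Pre-training may return any point $\theta_{\rm det}$ of

$$\Theta_m=\{\theta:\|\theta-\theta_{\rm init}\|\le R_m\},\qquad R_m=o(\sqrt m).$$

This point may depend on the data and change between AL steps. For example, a descent method on a squared loss plus a fixed penalty $c\|\theta-\theta_{\rm init}\|^2$ moves a distance that is bounded in probability. Weight averaging preserves this bound.

Given a set $S$ of blocks and a prior width $\tau\in(0,1]$, the parameters in $S$ have independent priors

$$\theta_i\sim\mathcal N\big(\sqrt{1-\tau^2}\,\theta_{{\rm det},i},\ \tau^2\big),\tag{1}$$

and the others are frozen at $\theta_{\rm det}$. The surrogate and likelihood are

$$F(x)=f_0(x)+a\,\big[g(x;\theta)-\mathbb E_{\rm prior}\,g(x;\theta)\big],\qquad y\mid x\sim\mathcal N(F(x),\sigma^2).\tag{2}$$

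The noise level $\sigma>0$ is known, and $f_0$ is any prior mean, such as the pre-trained prediction. The gain $a$ is 1 unless stated otherwise. The full BNN samples every block. As in [4], PBNN$(i,L)$ samples layers $i$ and $L$.

The prior differs from that of [4] in two ways. The shrinkage factor in (1), familiar from the pCN proposal [16], keeps pre-activation variances independent of $S$ and makes $\tau=1$ the standard prior. The centering in (2) gives all models the same prior mean. Choosing $f_0=\mathbb E_{\rm prior}\,g$ undoes it.

### 2.2 Active learning

A *pool* is a finite set of inputs. A *design* is a finite sequence of pool points, with repetitions allowed. We use the maximum-variance rule of [4].

> **Algorithm 1: AL with probabilistic first-layer biases**
> 1. Pre-train the network and freeze everything except $b_0$.
> 2. Form (1) and (2) with $S=\{b_0\}$ and $a=\sqrt C$, where $C$ is the constant of Theorem 1.
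> 3. Compute the posterior of $b_0$ given the current data.
> 4. Measure at a pool point of largest posterior variance, and return to step 3.

Our metrics are the mean squared error (MSE), the coverage of credible intervals, and the negative log predictive density (NLPD). For predictive mean $\mu$ and variance $U$, the NLPD is $\frac12\log(2\pi U)+(y-\mu)^2/(2U)$.

### 2.3 The wide-network limit

Put

$$s_0^2=\alpha_0^2+\beta_0^2,\qquad s_\ell^2=\alpha_\ell^2\,\mathbb E\phi(s_{\ell-1}\xi)^2+\beta_\ell^2,\qquad q_\ell=\beta_\ell^2/s_\ell^2 .$$

Grow a random tree from one root at level $L$, making all choices independently:

- A level-$\ell$ node has type $b_\ell$ with probability $q_\ell$, and type $W_\ell$ otherwise.
- A node of type $W_\ell$ with $\ell\ge1$ has $j$ children at level $\ell-1$ with probability $p_j(s_{\ell-1})$.
- All other nodes are leaves.

Let $Z_\ell$ count the nodes at level $\ell$, and let $T=\sum_\ell Z_\ell$. Let $N_S$ count the nodes with type in $S$, and let $J$ count those of type $W_0$. Write $\pi_k=\mathbb P(J=k)$, and write $\mathbb P_k,\mathbb E_k$ for conditioning on $J=k$. Define

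$$K_S(t)=\sum_{k\ge0}\kappa_S(k)\,t^k,\qquad \kappa_S(k)=s_L^2\,\pi_k\,\mathbb E_k\big[1-(1-\tau^2)^{N_S}\big].\tag{3}$$

If each block $B$ has its own width $\tau_B\in[0,1]$, replace $(1-\tau^2)^{N_S}$ by $\prod_B(1-\tau_B^2)^{N_B}$. We omit the subscript $S$ for the full BNN, which has $N_S=T$.

**Proposition 1.** *Fix the pool, prior widths, gain, $\sigma$, a budget $n$ and a bound $y_{\max}$. As $m\to\infty$, the posterior mean and variance of $F(x)-f_0(x)$ converge to those of the centered GP with kernel $a^2K_S(x\cdot x')$. The convergence is in probability over $\theta_{\rm init}$. It is uniform over $x$ in the pool, over $\theta_{\rm det}\in\Theta_m$, and over datasets of at most $n$ measurements with $|y_i-f_0(x_i)|\le y_{\max}$.*

The proof is in Appendix 1. It extends the standard GP limit [17, 18] to priors conditioned on frozen, pre-trained weights.

After a design $X=(x_i)$, a GP has posterior variance

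$$v(x\mid X)=\min_w\Big\{\operatorname{Var}\Big[F(x)-\sum_iw_iF(x_i)\Big]+\sigma^2|w|^2\Big\},\tag{4}$$

and its posterior mean uses the minimizing weights.

Write $K'\preceq K''$ if $K''-K'$ is positive semidefinite on every pool in every dimension. Each $(x\cdot x')^k$ is a positive semidefinite kernel, so inequalities between coefficients imply this order. In particular, $K_S\preceq K$. We call $S$ **faithful with constant $C\ge1$** if $K\preceq CK_S$ for all $\tau\in(0,1]$. By (4), a faithful set satisfies

$$v(x\mid X)/C\ \le\ v_S(x\mid X)\ \le\ v(x\mid X)\qquad\text{for all }x,\ X,\ \sigma,\ \tau.\tag{5}$$

## 3 Results and Discussion

### 3.1 An explicit constant for tanh networks

We begin with a case that needs only counting.

**Proposition 2.** *Let $\phi=\tanh$. The set consisting of layer $0$, layer $L$ and all biases is faithful with constant $L$. If $\beta_1=\dots=\beta_{L-1}=0$, this set is PBNN$(0,L)$, and*

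$$K_{(0,L)}\succeq K_{(1,L)}\succeq\dots\succeq K_{(L-1,L)}.$$

*Proof.* Since $\phi$ is odd, $p_0(s)=0$. The leaves are therefore exactly the bias nodes and the level-0 nodes.

If the root is a leaf, then $T=N_S=1$. Otherwise, suppose there are $\nu$ leaves. Then $N_S=1+\nu$ and $T\le1+L\nu$. In both cases $T\le LN_S$, and the first claim follows from $1-r^{LN}\le L(1-r^N)$ for $r\in[0,1]$.

Without intermediate biases, $Z_0\ge Z_1\ge\dots\ge Z_{L-1}$. PBNN$(i,L)$ has $N_S=1+Z_i$, which gives the ordering. ∎

In this setting, earlier layers retain more of the full posterior variance for every design, in agreement with the preference for early layers in [4].

### 3.2 First-layer biases suffice

**Theorem 1.** *There is a constant $C$, depending only on $\phi$, $L$ and the scales $\alpha_\ell,\beta_\ell$, such that every set $S$ containing $b_0$ is faithful with constant $C$.*

*Consequently, fix $\varepsilon>0$ and the quantities in Proposition 1. With probability tending to one as $m\to\infty$, the exact posterior variances of the width-$m$ networks satisfy*

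$$\frac{1-\varepsilon}{C}\,v^{(m)}(x)\ \le\ v_S^{(m)}(x)\ \le\ (1+\varepsilon)\,v^{(m)}(x)$$

*simultaneously for all $x$, $\theta_{\rm det}$ and datasets allowed there, however the measurements were chosen.*

The idea is that a tree with $J=k$ has $O(k)$ nodes, and a fixed fraction of them are first-layer biases. To make this precise, define

$$\chi_\ell=\alpha_\ell^2\,\mathbb E\phi'(s_{\ell-1}\xi)^2,\qquad \Gamma_\ell=\alpha_0^2\,\chi_1\cdots\chi_\ell,\qquad\gamma_\ell=\lambda/\sqrt{\Gamma_\ell}.$$

The $\chi_\ell$ are the layer gains of signal-propagation theory [19], and $\Gamma_\ell$ is the mean squared sensitivity of a layer-$\ell$ pre-activation to the input.

The Hermite expansion gives $\sum_jjp_j(s)=s^2\mathbb E\phi'(s\xi)^2/\mathbb E\phi(s\xi)^2$. A level-$\ell$ node with $\ell\ge1$ therefore has on average $\mu_\ell=\chi_\ell s_{\ell-1}^2/s_\ell^2$ children. Its subtree contributes on average

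$$M_\ell=(1-q_0)\,\mu_1\cdots\mu_\ell=\Gamma_\ell/s_\ell^2$$

to $J$. The last formula also holds for $\ell=0$.

**Lemma 1.**

*(i) Every $\pi_k$ is positive, and $\pi_k\ge\exp(-(\gamma_\ell+o(1))\sqrt k)$ for $\ell=0$. If $\lambda>0$, this bound holds for every $\ell<L$.*

*(ii) There is $A$ such that $\mathbb E_k[Z_\ell;\,Z_\ell>A(k+1)]\to0$ for every $\ell$. Hence $\mathbb E_kT\le A'(k+1)$ for some $A'\ge1$ and all $k$.*

*Proof.* (i) Fix a configuration of the levels above $\ell$ that has positive probability and contains a node of type $W_{\ell+1}$. Fix also the numbers of children of all other level-$(\ell+1)$ nodes, with total $z_0$. This shows that

$$\mathbb P(Z_\ell=z_0+j)\ge c\,p_j(s_\ell)$$

for some $c>0$ and all $j$. In particular, $Z_0$ is unbounded. Given $Z_0$, the count $J$ is binomial with parameter $1-q_0\in(0,1)$, so every $\pi_k$ is positive.

Given $Z_\ell=z$, the count $J$ is a sum of $z$ i.i.d. integer variables with mean $M_\ell$. They take both values 0 and 1 with positive probability. Their variance is finite if $\ell=0$ or $\lambda>0$. By the local limit theorem, $\mathbb P(J=k\mid Z_\ell=z)\ge c'/\sqrt k$ for large $k$ when $|z-k/M_\ell|\le2$. Choose such a $z$ with $z-z_0$ of the parity in the Assumption, and multiply the two bounds.

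(ii) There is $h>0$ such that the subtree of a node at any level contributes to $J$ with probability at least $h$. Put $A=2/h$. For $z>A(k+1)$, Chernoff's bound gives

$$\mathbb P(J=k\mid Z_\ell=z)\le\mathbb P\big(\mathrm{Bin}(z,h)\le hz/2\big)\le e^{-hz/8}.$$

Thus $\mathbb E[Z_\ell;\,Z_\ell>A(k+1),\,J=k]=O(e^{-k/8})$. Divide by $\pi_k$ and use (i). ∎

**Lemma 2.** *Suppose that $\mathbb P_k(N_S\ge1)>0$ for every $k$, and that $\mathbb P_k(N_S\ge\eta k)\to1$ for some $\eta>0$. Then $S$ is faithful.*

*Proof.* After decreasing $\eta\le1$, we have $\mathbb P_k(N_S\ge\eta(k+1))\ge\eta$ for every $k$. We use $1-e^{-y}\ge\frac12\min(1,y)$ for the lower bound below. For the upper bound, we use $1-(1-\tau^2)^T\le\min(1,\tau^2T)$ and Lemma 1(ii). Together they give

$$\frac{\eta^2}2\min\{1,\tau^2(k+1)\}\ \le\ \frac{\kappa_S(k)}{s_L^2\pi_k}\ \le\ \frac{\kappa(k)}{s_L^2\pi_k}\ \le\ A'\min\{1,\tau^2(k+1)\}.\tag{6}$$

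So $C=2A'/\eta^2$ works for all $\tau$. ∎

*Proof of Theorem 1.* By monotonicity it suffices to treat $S=\{b_0\}$, for which $N_S=Z_0-J$. Since $Z_0$ is unbounded, $\mathbb P_k(N_S\ge1)>0$ for every $k$.

If $J=k$ and $N_S<q_0k/2$, then $Z_0$ equals some $z<(1+q_0/2)k$. For such $z$, the conditional mean of $J$ is $(1-q_0)z\le(1-q_0/2)k$. Hoeffding's inequality gives

$$\mathbb P(J=k\mid Z_0=z)\le e^{-q_0^2k/3}.$$

Dividing by $\pi_k\ge e^{-O(\sqrt k)}$ shows that $\mathbb P_k(N_S\ge q_0k/2)\to1$, and Lemma 2 applies.

Finally, the variances in (5) are positive by (4), and there are finitely many designs of length at most $n$. Proposition 1 therefore gives the statement for finite networks. ∎

With $d=132$, the size of the bandgap descriptor set in [4], the sampled dimension falls by a factor of about 134 relative to PBNN$(0,L)$. Nonlinearity is essential here: in a linear network, first-layer biases can only shift the prediction by a constant.

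### 3.3 Which layers can be frozen

**Theorem 2.** *Suppose that $\lambda>0$ and that $\Gamma_0,\dots,\Gamma_{L-1}$ has a unique maximum, attained at $\ell^*$.*

*(a) Every set containing a whole layer $\ell\le\ell^*$ is faithful.*

*(b) For every $Q>1$ there is $\tau_0>0$ with the following property. Let the full BNN have prior width $\tau<\tau_0$. Take any PBNN that freezes layers $0,\dots,\ell^*$, with any gain $a>0$ and any widths, not all zero, on the remaining blocks. Then, in some dimension, there are a design $X$ and an input $x$ such that*

$$\frac{v_S(x\mid X)}{v_S(x\mid\varnothing)}\ \le\ \frac1Q\,\frac{v(x\mid X)}{v(x\mid\varnothing)}.$$

Part (b) rules out (5) for every constant, even after retuning. Suppose the two prior variances are matched and the target is drawn from the full model. The error of the PBNN then has variance at least $v(x\mid X)$. Its nominal 95% interval for the target at $x$ has coverage at most $\mathbb P(|\xi|\le1.96/\sqrt Q)$.

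The proof rests on the following lemma, proved in Appendix 3. It is an instance of the single-big-jump principle for stretched-exponential tails [20]: a large $J$ arises from a burst of nodes at level $\ell^*$.

**Lemma 3.** *Under the hypotheses of Theorem 2, $\mathbb E_kZ_\ell=o(k)$ for $\ell>\ell^*$. For $\ell\le\ell^*$, there is $\eta>0$ with $\mathbb P_k(Z_\ell\ge\eta k)\to1$.*

*Proof of Theorem 2.* (a) Here $N_S\ge Z_\ell$, and $\mathbb P_k(Z_\ell\ge1)\ge\mathbb P_k(Z_0\ge1)>0$. Apply Lemmas 3 and 2.

(b) We first compare the tail sums $V_S(k)=\sum_{j\ge k}\kappa_S(j)$ and $V(k)=\sum_{j\ge k}\kappa(j)$. Let $\bar\tau$ be the largest width in the PBNN, and put $N'=\sum_{\ell>\ell^*}Z_\ell$. Then

$$V_S(k)\le s_L^2\bar\tau^2\,\mathbb E[N';J\ge k],\qquad V_S(0)\ge s_L^2\bar\tau^2\min_B\mathbb P(N_B\ge1).$$

The minimum over blocks is positive. By Lemma 3, $V_S(k)/V_S(0)\le\varepsilon_k\mathbb E[J;J\ge k]$, where $\varepsilon_k\to0$ does not depend on the widths. For the full BNN, dominated convergence gives

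$$\lim_{\tau\to0}\frac{V(k)}{V(0)}=\frac{\mathbb E[T;J\ge k]}{\mathbb ET}\ge\frac{\mathbb E[J;J\ge k]}{\mathbb ET}.$$

We can therefore choose $k$, and then $\tau_0$, so that

$$\frac{V_S(k)}{V_S(0)}\le\frac1{2Q}\,\frac{V(k)}{V(0)}\qquad(\tau<\tau_0).\tag{7}$$

It remains to realize these tails as posterior variances. Take orthonormal vectors $e_0$ and $e_{ij}$, for $1\le i\le k$ and $1\le j\le n$. For small $\delta>0$, put $t_i=i\delta$ and

$$x=e_0,\qquad X=\big(t_ie_0+\sqrt{1-t_i^2}\,e_{ij}\big)_{i,j}.$$

For the kernel $K$, let $\Phi(t)=\sum_j\sqrt{\kappa(j)}\,\xi_jt^j$ with independent standard normals $\xi_j$. Comparing covariances shows that the target at $x$ can be represented as $\Phi(1)$, and measurement $(i,j)$ as $\Phi(t_i)$ plus independent noise of variance $\sigma^2+K(1)-K(t_i^2)$. Hence, as $n\to\infty$,

$$v(x\mid X)\to\operatorname{Var}[\Phi(1)\mid\Phi(t_1),\dots,\Phi(t_k)].$$

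As $\delta\to0$, the divided differences of orders $j<k$ at these points converge in $L^2$ to $\sqrt{\kappa(j)}\,\xi_j$. Since every $\kappa(j)$ is positive, the conditional variance tends to $V(k)$.

The same construction applies to $a^2K_S$. Using the sum of the divided differences as a predictor bounds its limiting variance above by $a^2V_S(k)$, even if some coefficients vanish. The prior variances are $V(0)$ and $a^2V_S(0)$, so (7) proves the claim for small $\delta$ and large $n$. ∎

**Corollary.** *For tanh, SiLU or softplus with $\alpha_1,\dots,\alpha_{L-1}\le1$, PBNN$(i,L)$ is faithful if and only if $i=0$.*

*Proof.* It suffices to show that $\mathbb E\phi'(s\xi)^2<1$, since then $\ell^*=0$. For tanh and softplus, $|\phi'|<1$ almost everywhere. For SiLU,

$$\phi'(u)-\tfrac12=\tfrac12\tanh(u/2)+\frac{u}{4\cosh^2(u/2)}$$

is odd and bounded by $\frac34$. So $\mathbb E\phi'(s\xi)^2\le\frac14+\frac9{16}<1$. ∎

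This covers the usual initialization with variance one over the fan-in. The special role of the first layer depends on that scale: if every $\chi_\ell$ exceeds one, Theorem 2 shows that any hidden layer is faithful.

### 3.4 Guarantees for active learning

We now work with the limiting GPs. Let $S$ be faithful with constant $C$, and use the gain $\sqrt C$. The resulting kernel $\hat K=CK_S$ satisfies $K\preceq\hat K\preceq CK$. Write $\hat v$ for its posterior variance.

We draw the target from the full model, so that the full BNN is Bayes optimal and has MSE $v$. With a fixed initial design and tie-breaking rule, the points chosen by Algorithm 1 do not depend on the responses. Statements about fixed designs therefore apply at every step.

**Theorem 3.** *For every design and input, the rescaled PBNN satisfies (a) and (b).*

*(a) Its MSE is at most $\hat v$, and its central credible intervals have at least their nominal coverage.*

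*(b) Its MSE is at most $\frac{(1+C)^2}{4C}\,v$. Its expected NLPD exceeds that of the full BNN by at most $\frac12\log C$.*

*(c) Let $X^*$ be any design of $n$ points, and put $\Lambda=1+\log(1+n\hat K(1)/\sigma^2)$. After $n'\ge n\Lambda$ maximum-variance steps, the largest MSE over the pool is at most $5C\max_xv(x\mid X^*)$.*

The proof combines faithfulness with two known arguments. One is Cleveland's bound for prediction under a misspecified covariance [21]. The other is the information-gain method [22, 23].

*Proof.* (a) The error is a centered Gaussian. Its variance is the objective in (4) for $K$, evaluated at the optimal weights for $\hat K$. Since $K\preceq\hat K$, this is at most $\hat v$.

(b) Let $\Sigma$ and $\hat\Sigma$ be the covariance matrices of the target at $x$ and the measurements under the two kernels. They are positive definite, and $\Sigma\preceq\hat\Sigma\preceq C\Sigma$. Let $e$ be the first coordinate vector. Then

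$$v=\frac1{e^\top\Sigma^{-1}e},\qquad \mathrm{MSE}=\frac{e^\top\hat\Sigma^{-1}\Sigma\hat\Sigma^{-1}e}{(e^\top\hat\Sigma^{-1}e)^2}.$$

With $z=\hat\Sigma^{-1/2}e$ and $H=\hat\Sigma^{-1/2}\Sigma\hat\Sigma^{-1/2}$, the ratio $\mathrm{MSE}/v$ equals $(z^\top Hz)(z^\top H^{-1}z)/|z|^4$. The spectrum of $H$ lies in $[1/C,1]$, so Kantorovich's inequality bounds this by $(1+C)^2/(4C)$.

By (a), the expected NLPD is at most $\frac12\log(2\pi(\hat v+\sigma^2))+\frac12$. For the full BNN it equals the same expression with $v$ in place of $\hat v$, and $\hat v\le Cv$.

(c) Put $\mathcal I(X)=\log\det(I+\hat K_X/\sigma^2)$, where $\hat K_X$ is the Gram matrix. Appending $x$ to $X$ increases $\mathcal I$ by $\log(1+\hat v(x\mid X)/\sigma^2)$.

Let $u=\max_x\hat v(x\mid X^*)/\sigma^2$. Let $u'$ be the corresponding maximum after the $n'$ steps, and let $X'$ be the selected points. Posterior variances decrease as data are added, and each selected point had maximal variance. Therefore

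$$n'\log(1+u')\le\mathcal I(X')\le\mathcal I(X^*,X')\le\mathcal I(X^*)+n'\log(1+u).$$

The eigenvalues $\nu_i$ of $\hat K_{X^*}/\sigma^2$ are at most $n\hat K(1)/\sigma^2$, and they satisfy

$$\sum_i\frac{\nu_i}{1+\nu_i}=\sum_{x\in X^*}\frac{\hat v(x\mid X^*)}{\sigma^2}\le n\min(1,u).$$

Since $\log(1+\nu)\le\frac{\nu}{1+\nu}(1+\log(1+\nu))$, we get $\mathcal I(X^*)\le n\Lambda\min(1,u)$. It follows that

$$1+u'\le(1+u)e^{\min(1,u)}\le1+(2e-1)u\le1+5u.$$

Conclude using (a) and $\hat v\le Cv$. ∎

In (c), $X^*$ may be the design chosen by the full BNN, or the best possible design of that size.

For a numerical illustration, take the tanh model of Proposition 2 with four hidden layers, as many as in [4]. Then $C=4$. On any design, the root MSE of the PBNN is at most 25% above the Bayes optimum.

### 3.5 Transfer learning

When $\theta_{\rm det}$ is pre-trained on simulations, a small $\tau$ expresses confidence in them [4]. Equation (6) describes the effect. Relative to the standard prior, the variance of the degree-$k$ component is multiplied by a factor of order $\min\{1,\tau^2(k+1)\}$. A narrow prior thus trusts the simulation on coarse trends and remains uncertain about fine structure. First-layer biases reproduce this profile for every $\tau$.

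A Bayesian output layer has $N_S=1$, so it multiplies every degree by $\tau^2$. It is exact at $\tau=1$, but its best constant in $K\preceq CK_S$ is of order $\tau^{-2}$. In the wide limit, the choice of layer therefore matters most when the pre-trained model is trusted most. Because our constant is uniform in $\tau$, inequality (5) also holds at every step of a schedule that widens the prior during AL, as proposed in [4].

## 4 Conclusion

In wide networks, the first-layer biases alone recover the posterior variance of the full BNN up to a constant, uniformly over designs, dimensions and prior widths. For the smooth activations considered, the peak of $\Gamma_\ell$ determines which layers can provide this guarantee.

The results have a limited scope. They assume known noise, exact posterior inference, the prior (1)–(2), and pre-training that moves the weights by $o(\sqrt m)$. We give no rate in $m$, and the required width may depend on the pool, budget, noise and prior width. The constant for the bias-only model may grow with depth, and we have not evaluated it numerically. The counterexamples in Theorem 2 use dimensions that grow with $Q$. We report no experiments, so the performance of the bias-only model at small widths remains to be tested.

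## Appendix 1: Proof of Proposition 1

We show that the centered prior output on the pool converges to $\mathcal N(0,K_S)$ in Wasserstein-2 distance, and then pass to posteriors. Step 1 uses the two-copy method of [24]. Step 2 uses gradient stability in the spirit of [25].

**Step 1: the case $\theta_{\rm det}=\theta_{\rm init}$.** Take prior draws $\theta^1,\theta^2,\dots$ that are independent given $\theta_{\rm init}$. Each is marginally standard Gaussian. Corresponding entries of two draws in block $B$ have correlation $r_B=1-\tau_B^2$, where $\tau_B=0$ for frozen blocks.

Condition on the preceding layers of finitely many draws. The neurons of layer $\ell$ are then i.i.d. Gaussian vectors, indexed by draw and input. By induction and the law of large numbers, their covariance converges in probability. The limiting variances are $s_\ell^2$. By Mehler's formula, the limiting correlations between different draws, at inputs with $x\cdot x'=t$, satisfy

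$$c_0=q_0r_{b_0}+(1-q_0)r_{W_0}t,\qquad c_\ell=q_\ell r_{b_\ell}+(1-q_\ell)r_{W_\ell}\sum_jp_j(s_{\ell-1})\,c_{\ell-1}^{\,j}.$$

Within one draw, the same recursion holds with every $r_B=1$. This is the generating-function recursion of the tree, so $c_L=\mathbb E[t^J\prod_Br_B^{N_B}]$.

The output vectors $g^i$ on the pool therefore converge jointly in law to $G^0+G^i$. Here $G^0,G^1,\dots$ are independent centered Gaussians, and $G^i$ has covariance $K_S$ for $i\ge1$. All moments of $g^i$ are bounded uniformly in $m$, because $\phi$ is Lipschitz.

Let $\bar g=\mathbb E[g^1\mid\theta_{\rm init}]$. An average of $j$ further draws approximates $\bar g$ in $L^2$ with error $O(j^{-1/2})$, uniformly in $m$. Letting $m\to\infty$ and then $j\to\infty$ shows that $(g^1-\bar g,\,g^2-\bar g)$ converges in law to $(G^1,G^2)$.

If $\psi$ is continuous, has at most quadratic growth, and satisfies $\mathbb E\psi(G^1)=0$, then

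$$\mathbb E\Big[\big(\mathbb E[\psi(g^1-\bar g)\mid\theta_{\rm init}]\big)^2\Big]=\mathbb E\big[\psi(g^1-\bar g)\,\psi(g^2-\bar g)\big]\to0.$$

So the conditional law and its second moments converge in probability. This is the required Wasserstein convergence.

**Step 2: general $\theta_{\rm det}$.** Moving the center within $\Theta_m$ shifts a draw $\theta$ from Step 1 by a vector $\Delta$ with $\|\Delta\|\le R_m$. Fix $x$, and define $\nabla g$ by back-propagation, assigning fixed values to $\phi'$ at its discontinuities. This gives the derivative in the sampled coordinates almost everywhere. Put

$$D_m=\sup_{\|\Delta\|\le R_m}\|\nabla g(x;\theta+\Delta)-\nabla g(x;\theta)\|.$$

The Gaussian Poincaré inequality gives, for every such $\Delta$,

$$\operatorname{Var}\big[g(x;\theta+\Delta)-g(x;\theta)\mid\theta_{\rm init}\big]\le\mathbb E[D_m^2\mid\theta_{\rm init}].$$

To extend Step 1 uniformly over $\Theta_m$, it therefore suffices to prove $\mathbb ED_m^2\to0$.

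Let $\Xi$ be one plus the largest of $|W_0x|/\sqrt m$, $|b_\ell|/\sqrt m$ and $\|W_\ell\|_{\rm op}/\sqrt m$ for $\ell\ge1$. Each moment of $\Xi$ is bounded uniformly in $m$. Write $\lesssim$ for an inequality up to a fixed polynomial in $\Xi$, and let a tilde denote evaluation at $\theta+\Delta$. Forward induction gives

$$|\phi(u_\ell)|\lesssim\sqrt m,\qquad|\tilde u_\ell-u_\ell|\lesssim R_m.$$

The backward recursion is

$$\delta_L=1,\qquad\rho_\ell=\alpha_{\ell+1}W_{\ell+1}^\top\delta_{\ell+1}/\sqrt m,\qquad\delta_\ell=\phi'(u_\ell)\odot\rho_\ell .$$

The gradient blocks are $\beta_\ell\delta_\ell$, $\alpha_0\delta_0x^\top$ and $\alpha_\ell\delta_\ell\phi(u_{\ell-1})^\top/\sqrt m$. Backward induction gives $D_m\lesssim1$ and

$$D_m\lesssim\frac{R_m}{\sqrt m}+\sum_{\ell<L}\sup_\Delta\big|(\phi'(\tilde u_\ell)-\phi'(u_\ell))\odot\rho_\ell\big|.$$

Given the hidden layers, $\rho_\ell$ equals $W_L^\top/\sqrt m$ multiplied by a matrix whose operator norm has bounded moments. Since $W_L$ is an independent Gaussian vector, $\mathbb E[m\sum_i\rho_{\ell,i}^4]=O(1)$. By Cauchy–Schwarz, the $\ell$th summand tends to zero in probability provided that

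$$\sup_\Delta\frac1m\sum_i|\phi'(\tilde u_{\ell,i})-\phi'(u_{\ell,i})|^4\to0\quad\text{in probability}.$$

To check this, fix $\eta>0$. The fraction of coordinates that move by more than $\eta$ is $\lesssim R_m^2/(m\eta^2)\to0$, and $\phi'$ is bounded. The other coordinates contribute at most the average of $\omega_\eta(u_{\ell,i})^4$, where

$$\omega_\eta(u)=\sup_{|u'-u|\le\eta}|\phi'(u')-\phi'(u)|.$$

Each $u_{\ell,i}$ is conditionally Gaussian with variance tending to $s_\ell^2$, so the mean of this average tends to $\mathbb E\omega_\eta(s_\ell\xi)^4$. That quantity vanishes as $\eta\to0$. Thus $D_m\to0$ in probability, and $D_m\lesssim1$ gives $\mathbb ED_m^2\to0$.

**Step 3: posteriors.** Let $G$ be the centered output on the pool. The first two posterior moments of $G(x)$ are $\mathbb E[G(x)^j\mathcal L(G)]/\mathbb E\mathcal L(G)$ for $j=1,2$, where

$$\mathcal L(G)=\exp\Big(-\frac1{2\sigma^2}\sum_i\big(y_i-f_0(x_i)-aG(x_i)\big)^2\Big).$$

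These likelihoods are bounded by one and uniformly Lipschitz over the allowed datasets. Couple $G$ to its Gaussian limit in $L^2$. Cauchy–Schwarz then gives uniform convergence of the numerators and denominators. The limiting denominators are bounded away from zero because $n$ and $y_{\max}$ are fixed. ∎

## Appendix 2: Hermite weights of common activations

The link between $e^{-c\sqrt j}$ decay and analyticity in a strip is classical [26]. We need two-sided estimates, which follow from the Fourier transform $\psi$ of a derivative $\phi^{(\nu)}$.

| Activation | $\nu$ | $\psi(\omega)$ | $\lambda$ |
|---|---|---|---|
| tanh | 1 | $\pi\omega/\sinh(\pi\omega/2)$ | $\pi$ |
| softplus | 2 | $\pi\omega/\sinh(\pi\omega)$ | $2\pi$ |
| SiLU | 2 | $\pi^2\omega^2\cosh(\pi\omega)/\sinh^2(\pi\omega)$ | $2\pi$ |
| ReLU | 2 | $1$ | $0$ |

For ReLU the derivative is distributional. The SiLU entry equals $\psi_0-\omega\psi_0'$, where $\psi_0$ is the softplus entry. Each $\psi$ is even, continuous and positive, and equals $\exp(-(\lambda/2+o(1))|\omega|)$ as $|\omega|\to\infty$.

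For $n=j-\nu\ge0$, Gaussian integration by parts and Fourier inversion give

$$\mathbb E[\phi(s\xi)\mathrm{He}_j(\xi)]=\frac{s^j}{2\pi}\int(i\omega)^n\psi(\omega)\,e^{-s^2\omega^2/2}\,d\omega.$$

This vanishes for odd $n$. For even $n$, its absolute value is

$$\frac{s^{\nu-1}}{\sqrt{2\pi}}\,(n-1)!!\ \mathbb E\,\psi(|\zeta|/s),\qquad\zeta\sim\mathcal N(0,I_{n+1}).$$

By Stirling's formula, $((n-1)!!)^2/j!$ lies between two fixed powers of $j$ for large $j$. Gaussian concentration gives $\mathbb Ee^{-c|\zeta|}=e^{-c\sqrt n+O(1)}$ for each fixed real $c$. Hence $\mathbb E\psi(|\zeta|/s)=\exp(-(\lambda/(2s)+o(1))\sqrt j)$. Squaring verifies the Assumption. ∎

## Appendix 3: Proof of Lemma 3

Fix a small $\varepsilon>0$. Constants in $O(\varepsilon)$ do not depend on $\varepsilon$ or $k$. For $\ell<L$, put $\lambda_\ell=\lambda/s_\ell$ and define the excess

$$Y_\ell=\big(Z_\ell-(\mu_{\ell+1}+\varepsilon)Z_{\ell+1}\big)_+ .$$

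**Step 1: an exponential moment.** Given $Z_{\ell+1}=z$, the count $Z_\ell$ is a sum of $z$ independent copies of a variable $\zeta\ge0$ with mean $\mu_{\ell+1}$. Let $c=(1-\varepsilon/2)\lambda_\ell$. The Assumption gives $\mathbb E[\zeta^2e^{c\sqrt\zeta}]<\infty$.

For $y>0$, put $\vartheta=c/\sqrt y$. On $\{\zeta\le y\}$ we have $\vartheta\zeta\le c\sqrt\zeta$. Thus, for all large $y$,

$$\mathbb E[e^{\vartheta\zeta};\zeta\le y]\le1+\vartheta\mu_{\ell+1}+\vartheta^2\,\mathbb E[\zeta^2e^{c\sqrt\zeta}]\le e^{\vartheta(\mu_{\ell+1}+\varepsilon)}.$$

Separating the event that some summand exceeds $y$, and applying Markov's inequality to the rest, gives

$$\mathbb P(Y_\ell\ge y\mid Z_{\ell+1}=z)\le z\,\mathbb P(\zeta>y)+e^{-\vartheta y}\le C_\varepsilon(z+1)e^{-c\sqrt y}.$$

After enlarging $C_\varepsilon$, the final bound holds for all $y\ge0$. Integrating it yields

$$\mathbb E\big[e^{(1-\varepsilon)\lambda_\ell\sqrt{Y_\ell}}\mid Z_{\ell+1},\dots,Z_L\big]\le C'_\varepsilon(Z_{\ell+1}+1).$$

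Let $\mathcal E$ be the event that every $Z_\ell\le A(k+1)$. Conditioning level by level gives, for $k\ge1$,

$$\mathbb E\Big[\exp\Big((1-\varepsilon)\sum_{\ell<L}\lambda_\ell\sqrt{Y_\ell}\Big);\ \mathcal E\Big]\le(C''_\varepsilon k)^L.\tag{8}$$

**Step 2: two constraints on the excesses.** Set $y_\ell=M_\ell Y_\ell/k$, so that $\lambda_\ell\sqrt{Y_\ell}=\gamma_\ell\sqrt{ky_\ell}$. Write $\gamma_*=\gamma_{\ell^*}$, which is the unique smallest $\gamma_\ell$.

Lemma 1 gives $\mathbb P_k(\mathcal E)\to1$ and $\pi_k\ge e^{-(\gamma_*+o(1))\sqrt k}$. By (8) and Markov's inequality, with $\mathbb P_k$-probability tending to one,

$$\sum_{\ell<L}\gamma_\ell\sqrt{y_\ell}\le\gamma_*+O(\varepsilon).\tag{9}$$

Hoeffding's inequality shows that $\mathbb P(\mathcal E,\ J>M_0Z_0+\varepsilon k)$ is exponentially small in $k$, and it remains negligible after division by $\pi_k$. On $\mathcal E$ we also have

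$$M_\ell Z_\ell\le M_{\ell+1}Z_{\ell+1}+ky_\ell+O(\varepsilon)k.\tag{10}$$

Sum (10) over $\ell<L$ and use $Z_L=1$. With $\mathbb P_k$-probability tending to one,

$$\sum_{\ell<L}y_\ell\ge1-O(\varepsilon).\tag{11}$$

**Step 3: the excess sits at level $\ell^*$.** Since $\sum\sqrt{y_\ell}\ge\sqrt{\sum y_\ell}$, inequalities (9) and (11) imply

$$\sum_{\ell<L}(\gamma_\ell-\gamma_*)\sqrt{y_\ell}\le O(\varepsilon).$$

Therefore $y_\ell=O(\varepsilon^2)$ for $\ell\ne\ell^*$, and $y_{\ell^*}\ge1-O(\varepsilon)$.

For $\ell>\ell^*$, summing (10) from $\ell$ to $L-1$ gives $Z_\ell=O(\varepsilon)k$ with $\mathbb P_k$-probability tending to one. By Lemma 1(ii), the exceptional event contributes $o(k)$ to $\mathbb E_kZ_\ell$. Since $\varepsilon$ is arbitrary, $\mathbb E_kZ_\ell=o(k)$.

For small $\varepsilon$ we also have $Z_{\ell^*}\ge Y_{\ell^*}\ge k/(2M_{\ell^*})$ with $\mathbb P_k$-probability tending to one. Finally, let $\ell<\ell^*$. In the unconditioned tree, each level-$\ell^*$ node independently has a descendant at level $\ell$ with probability at least $h$. By Chernoff's bound,

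$$\mathbb P\Big(Z_{\ell^*}\ge\frac{k}{2M_{\ell^*}},\ \ Z_\ell<\frac{hk}{4M_{\ell^*}}\Big)$$

is exponentially small in $k$. Dividing by $\pi_k$ completes the proof. ∎
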